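\documentclass[aps,pra,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Uniform WKB for a damped spin, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The propagator of the superradiance master equation is written as a single integral with positive integrand and expanded around the Hamiltonian trajectory of the WKB method. The leading term is the van Vleck propagator corrected by Stirling factors and a Macdonald function. Bounds on the relative error are proved at every order; they are uniform in the initial and final levels, cover all coherences, and remain valid at the poles and at late times. The evolution of an arbitrary state of a spin of size $J$ is thereby approximated to any inverse power of $J$, uniformly in time.

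PACS numbers: 42.50.Fx, 03.65.Sq
\end{abstract}
\maketitle

\section{Introduction}

Identical two-level atoms that radiate collectively behave as one large spin. In the classical limit this spin sinks to the south pole of the Bloch sphere like an overdamped pendulum, $\dot\theta=\sin\theta$. Quantum fluctuations matter most at the two ends of the journey, and that is also where semiclassical formulae are hardest to control.

The semiclassical propagator was found in two papers, to be called I \cite{I} and II \cite{II}. In I it comes from a saddle point of an inverse Laplace transform. In II it comes from a WKB ansatz, as the van Vleck propagator of a Hamiltonian system. Neither derivation bounds the error. The formula of II fails near the poles and when few photons have been emitted. The refined formula of I addresses these cases but excludes the late times at which the lowest level fills up. Exact sums of residues exist \cite{Lee,Holzinger,Alabbar}, but their terms alternate in sign and hide the behaviour at large spin. The closest rigorous result is due to Malz, Trivedi and Cirac \cite{Malz}. For the fully inverted initial state they give explicit populations whose total absolute error tends to zero uniformly in time. Their theorem states no rate, and it does not concern other initial states, coherences, or the relative accuracy of small probabilities.

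Here we start from a representation of the propagator in which nothing oscillates. Its integrand has a single maximum, located on the Hamiltonian trajectory of II. Expanding around that maximum while keeping one Bessel function intact, we obtain a complete asymptotic series with uniform bounds on the relative error, Eqs.~\rf{U} and \rf{main}. After $M$ corrections the error of every matrix element is $O(J^{-M-1})$ at bounded times, and $O((\ln J/J)^{M+1})$ on the logarithmic time scale of the full cascade.

We use the eigenstates $|j,m\rangle$ of ${\bf J}^2$ and $J_z$, the size parameter $J=j+1/2$, and the matrix elements $\rho_m^k=\langle j,m+k|\rho|j,m-k\rangle$. With the scaled time $\tau$ of II the master equation is
\be
J\frac{d\rho_m^k}{d\tau}=\sqrt{g_{m+k+1}g_{m-k+1}}\,\rho_{m+1}^k-(g_m-k^2)\rho_m^k,
\qquad g_m=J^2-\left(m-\tfrac12\right)^2 .
\label{master}
\ee
The propagator is defined by $\rho^k_m(\tau)=\sum_nD^k_{mn}(\tau)\rho_n^k(0)$ and vanishes for $m>n$. We omit the superscript when $k=0$. The constants $C,c>0$, and those implied by $O$ and by $\asymp$ (equality up to bounded factors), may depend on the order of an expansion or of a derivative. They never depend on $j,m,n,k$ or $\tau$.

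\section{Semiclassical asymptotics}

\paragraph{A positive integral ---}
Let
\be
t=\tau/J,\qquad r=n-m,\qquad \kappa=|m+n-1| .
\ee
Both $r$ and $\kappa$ are integers, for every $k$. Since $D_{nn}^k=\E^{-(g_n-k^2)t}$, we assume from now on that $r\ge1$ and $\tau>0$. Laplace transformation of \rf{master} gives \cite{BSH,I}
\be
D^k_{mn}=Q^k_{mn}\,\E^{-(J^2-k^2)t}F(t),\qquad
Q^k_{mn}=\prod_{l=m+1}^n\sqrt{g_{l+k}g_{l-k}},
\label{DF}
\ee
where, for large $\lambda$,
\be
\int_0^\infty \E^{-\lambda^2t}F(t)\,dt=\prod_{l=m}^n\frac1{\lambda^2-(l-\frac12)^2}.
\label{lap}
\ee
The function $F$ involves neither $k$ nor $j$. A relative error bound for $F$ thus serves probabilities and coherences alike.

Up to a common sign the numbers $l-\frac12$ are $x_i=\frac12(\kappa-r)+i$, $i=0,\ldots,r$. Euler's beta integral yields
\[
\prod_{i=0}^r\frac1{\lambda\mp x_i}=\frac1{r!}\int_0^\infty du\,\E^{-(\lambda\mp\kappa/2)u}\left(2\sinh\frac u2\right)^r .
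\]
We multiply the two versions and call their integration variables $s+y$ and $s-y$. The product depends on $\lambda$ only through
$\E^{-2\lambda s}=\int_0^\infty dt\,\E^{-\lambda^2t}s\,(\pi t^3)^{-1/2}\E^{-s^2/t}$. Uniqueness of the Laplace transform then gives
\be
F=\frac{2}{(r!)^2\sqrt{\pi t^3}}\int_0^\infty ds\,s\,\E^{-s^2/t}\int_{-s}^sdy\,\E^{\kappa y}(2\cosh s-2\cosh y)^r .
\label{double}
\ee

\paragraph{A mixture of Macdonald functions ---}
Write $X=\cosh s$ and $\omega(X)=s^2$. This function is analytic for ${\rm Re}\,X>-1$, with $s$ imaginary for $-1<X<1$, and
\be
\omega'(X)=\frac{2s}{\sinh s}=\int_{-\infty}^\infty\frac{dy}{X+\cosh y}.
\label{omega}
\ee
Hence $\omega'$ is completely monotone, and so is $\E^{-\omega/t}$. By Bernstein's theorem
\be
\E^{-\omega(X)/t}=\int_0^\infty\E^{-\zeta X}\vartheta(\zeta)\,d\zeta,\qquad X>-1,
\label{weight}
\ee
with a weight $\vartheta\ge0$ that depends on $t$. The weight is a continuous function, because ${\rm Re}\,\omega$ grows like $\ln^2|X|$ on vertical lines. Up to an elementary factor it is the density of Hartman and Watson \cite{HW,Yor}.

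In \rf{double} we replace $s$ by $z=2\cosh s-2\cosh y$ and insert the derivative of \rf{weight},
\[
\frac{s}{\sinh s}\,\E^{-s^2/t}=\frac t2\int_0^\infty\zeta\,\E^{-\zeta\cosh y-\zeta z/2}\vartheta(\zeta)\,d\zeta .
\]
Everything is positive, so the integrations may be interchanged. The integral over $z>0$ gives $r!(2/\zeta)^{r+1}$. The integral over $y$ gives $\int\E^{\kappa y-\zeta\cosh y}dy=2K_\kappa(\zeta)$, with $K_\kappa$ the Macdonald function. Thus
\be
F=\frac{2}{r!\sqrt{\pi t}}\int_0^\infty\left(\frac2\zeta\right)^rK_\kappa(\zeta)\,\vartheta(\zeta)\,d\zeta .
\label{mix}
\ee
As an identity this belongs to Yor's theory of exponential functionals of Brownian motion \cite{Yor}, whose moments are known to be divided differences of the type \rf{lap} \cite{Baxter}. Our task is to evaluate it uniformly in $r$, $\kappa$ and $t$.

\paragraph{The Hamiltonian trajectory ---}
We tie $X$ to $\zeta$ by $\omega'(X)=t\zeta$. This has exactly one solution, since $\omega'$ decreases from $\infty$ to $0$. A convenient independent variable is
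\be
v=\ln\frac2{t\zeta}=\ln\frac{\sinh s}s\in(-\infty,\infty).
\ee
Primes on $\omega$ will refer to $X$, and primes on the functions defined next will refer to $v$. Put
\begin{align}
&w=\sqrt{\kappa^2+\zeta^2},\qquad f=s\coth s=\tfrac12t\zeta X,\qquad
A=\frac{\omega'}{\sqrt{|\omega''|}}=\sqrt{\frac{2s^2}{f-1}},\\
&b=2\E^{w-\kappa\arsinh(\kappa/\zeta)}K_\kappa(\zeta),\qquad
W=\sqrt{2\pi|\omega''|/t}\;\E^{\omega/t-\zeta X}\,\vartheta(\zeta),\\
&\phi=\omega/t-\zeta X+r\ln(\zeta/2)+w-\kappa\arsinh(\kappa/\zeta).
\end{align}
Then \rf{mix} becomes, still exactly,
\be
F=\frac1{\sqrt2\,\pi t\,r!}\int_{-\infty}^\infty A\,b\,W\,\E^{-\phi}\,dv .
\label{exact}
\ee
Differentiation gives
\be
\phi'=\frac{2f}t-r-w,\qquad \phi''=\frac{2f'}t+\frac{\zeta^2}w,\qquad f'=1+\frac{1-\E^{-2v}}{f-1}.
\label{phider}
\ee
Since $f-1$ has the sign of $v$, we have $f'\ge1$. Therefore
\be
\phi''\ge2/t\quad\text{for all }v,
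\label{convex}
\ee
and $\phi$ has a single minimum $v_0$. A subscript $0$ will mark values there.

To locate the minimum we use the classical coordinates $\mu=(m-\frac12)/J$ and $\nu=(n-\frac12)/J$. Let $a>\max(|\mu|,|\nu|)$ be the unique solution of
\be
\tau=\int_\mu^\nu\frac{dx}{a^2-x^2}=\frac1{2a}\ln\frac{(a+\nu)(a-\mu)}{(a-\nu)(a+\mu)} .
\label{traj}
\ee
This is the trajectory with energy $1-a^2$ of the Hamiltonian $(1-\mu^2)(1-\E^p)$ found in II. With $R=\sqrt{(a^2-\mu^2)(a^2-\nu^2)}$ it implies $\sinh a\tau=a(\nu-\mu)/R$ and $\cosh a\tau=(a^2-\mu\nu)/R$. At the point $s_0=a\tau$ we therefore find
\be
\zeta_0=\frac{2aJ}{\sinh a\tau}=\frac{2JR}{\nu-\mu},\qquad
w_0=J\,\frac{2a^2-\mu^2-\nu^2}{\nu-\mu},
\label{saddle}
\ee
so that $\zeta_0\cosh s_0-w_0=r$. By \rf{phider} this point is the minimum. In particular $v_0>0$.

The values at the minimum involve two functions familiar from I and II,
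\begin{align}
\sigma(a)&=(a+\nu)\ln(a+\nu)-(a+\mu)\ln(a+\mu)-(a-\nu)\ln(a-\nu)+(a-\mu)\ln(a-\mu),\\
\Xi&=\frac1{2a^2}\left(\tau+\frac\nu{a^2-\nu^2}-\frac\mu{a^2-\mu^2}\right).
\end{align}
Define $y_0$ by $\E^{2y_0}=(a^2-\mu^2)/(a^2-\nu^2)$. Then $\kappa\arsinh(\kappa/\zeta_0)=J(\mu+\nu)y_0$ and $\sigma(a)=2a^2\tau+(\nu-\mu)\ln R-(\mu+\nu)y_0$. Using also $2f_0/t=r+w_0$ we obtain
\be
-\phi_0=r\ln\frac{\E r}{J^2}+J\left[a^2\tau-\sigma(a)\right],\qquad
w_0(f_0-1)\phi_0''=rw_0+\kappa^2+\tfrac12tr\zeta_0^2=\frac{4a^2J^3R^2\,\Xi}r .
\label{values}
\ee

\paragraph{The small parameter ---}
The factors in \rf{exact} will turn out to vary on a scale of $v$ no shorter than $\ell=1+\max(0,-\ln\zeta)$. The expansion parameter is
\be
\epsilon=\frac t{\ell_0}\le\frac1J\min\left(\tau,\frac{2\ln 8aJ}{a}\right).
\label{eps}
\ee
The first bound is evident. For the second, set $L=2aJ$, so that $L>r\ge1$, $t=2s_0/L$ and $\zeta_0=L/\sinh s_0$. If $s_0\le2\ln4L$, then $\epsilon\le t\le4\ln(4L)/L$. Otherwise $1/\zeta_0\ge\E^{s_0}/4L\ge\E^{s_0/2}$, and $\epsilon\le4/L$.

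Two further consequences of the definitions will be needed. From $1/\zeta_0\le\E^{s_0}$ and $\ell_0\ge\ln(1/\zeta_0)=v_0-\ln(2/t)$ we get
\be
\ell_0\le1+s_0\asymp1+v_0,\qquad v_0\le\ell_0+2/t .
\label{ell}
\ee

\paragraph{Laplace's method ---}
We shall use the following form of the standard expansion. It is Theorem 7.7.5 of \cite{Hormander}, applied after a smooth cut-off and with one spare term. Let $\Lambda\ge1$, and let $\psi$ and $g$ be smooth on a fixed interval $|\xi|\le c$. Suppose that $\psi'(0)=0$, that $\psi''(0)$ is real, and that on the interval ${\rm Re}\,\psi''\ge c'\Lambda$, $\psi^{(i)}=O(\Lambda)$ for $i\ge2$, and $g^{(i)}=O(1)$ for $i\ge0$. Then
\be
\int_{-c}^cg\,\E^{-\psi}d\xi=\E^{-\psi(0)}\sqrt{\frac{2\pi}{\psi''(0)}}\left[\sum_{p=0}^M{\cal L}_p[\psi,g]+O(\Lambda^{-M-1})\right],
\label{laplace}
\ee
\be
{\cal L}_p[\psi,g]=\sum_{i=0}^{2p}\frac{(-1)^i\,(\tilde\psi^{\,i}g)^{(2p+2i)}(0)}{i!\,(p+i)!\,[2\psi''(0)]^{p+i}}=O(\Lambda^{-p}).
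\ee
Here $\tilde\psi$ is $\psi$ minus its quadratic Taylor polynomial. The constants depend only on $M$ and on the constants in the hypotheses. The ${\cal L}_p$ are unchanged by a rescaling of $\xi$.

\paragraph{Expansion of the weight ---}
The expansion of the Hartman--Watson density at small $t$ is due to Pirjol; see \cite{Pirjol}, where error bounds are also discussed. We need a version that remains valid at large $t$, and derive it directly.

Let $v\ge-1/4$, which implies $X>0$. We invert \rf{weight} along the line $X+i(1+X)\xi$. By \rf{omega},
\be
W=\sqrt{\frac{\Lambda_1}{2\pi}}\int_{-\infty}^\infty\E^{-\psi(\xi)}d\xi,\qquad
\psi(\xi)=\frac1t\int_{-\infty}^\infty\left[\ln(1+i\xi q)-i\xi q\right]dy ,
\ee
where $q=(1+X)/(X+\cosh y)$ lies in $(0,1]$ and
\[
\Lambda_1=\psi''(0)=\frac1t\int q^2dy=\frac{2(f-1)\coth^2(s/2)}t\asymp\frac{1+v}t .
\]
Since $q\le1$, we have $|\psi^{(i)}|\le(i-1)!\,\Lambda_1$ for $i\ge2$, and ${\rm Re}\,\psi''\ge\frac{12}{25}\Lambda_1$ for $|\xi|\le\frac12$. Concavity of the logarithm gives $\ln(1+\xi^2q^2)\ge q^2\ln(1+\xi^2)$, whence $|\E^{-\psi}|\le(1+\xi^2)^{-\Lambda_1/2}$. For $\Lambda_1\ge2$ the region $|\xi|>\frac12$ is thus exponentially small in $\Lambda_1$, and \rf{laplace} yields
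\be
W=\sum_{p=0}^Mt^pe_p(v)+O\!\left(\Big(\frac t{1+v}\Big)^{M+1}\right),\qquad t^pe_p={\cal L}_p[\psi,1].
\label{W}
\ee
The $e_p$ do not depend on $t$. The first two are
\be
e_0=1,\qquad e_1=\frac{5\,\omega'''^2}{24\,\omega''^3}-\frac{\omega''''}{8\,\omega''^2}.
\ee

We also need derivatives with respect to $v$. Say that a function has degree $d$ if its $i$th derivative is $O((1+v)^{d-i})$ on $v\ge-1/4$, for every $i\ge0$. We claim that
\be
f,\ A,\ e_p\quad\text{have degrees}\quad 1,\ \tfrac12,\ -p,\qquad\text{and}\quad A\asymp\sqrt{1+v}.
\label{degrees}
\ee
On bounded intervals this follows from smoothness and $A>0$. For $s\ge1$ we have $1+v\asymp s$ and $\partial_v=(\coth s-1/s)^{-1}\partial_s$, so degrees may be counted in $s$. This settles $f$ and $A$. The functions $\omega_i=\omega^{(i)}\sinh^is$ obey $\omega_1=2s$ and $\omega_{i+1}=\partial_s\omega_i-i\omega_i\coth s$. They therefore have degree one, and $|\omega_2|=2(f-1)\asymp s$. Now $e_p$ is a polynomial in $1/\omega''$ and the higher $\omega^{(i)}$, homogeneous of degree $-p$ in $\omega$. By the rescaling invariance of ${\cal L}_p$ it equals the same expression in the $\omega_i$. This proves \rf{degrees}.

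\paragraph{The Bessel amplitude ---}
The factor $b$ cannot be expanded, since $\kappa$ and $\zeta_0$ may both stay finite as $J\to\infty$. But it varies slowly. We show that $b$ increases with $v$ and that, uniformly in the integer $\kappa\ge0$ and in $\zeta>0$,
\be
|b^{(i)}|\le C\,\ell^{-i}\,b,\qquad i\ge1 .
\label{bder}
\ee

Shifting $y$ by $\arsinh(\kappa/\zeta)$ in the integral for $K_\kappa$ gives
\be
b=\int_{-\infty}^\infty\E^{-G(y)}dy,\qquad G=h(\cosh y-1)+\kappa(\E^y-1-y),\qquad h=w-\kappa .
\label{bint}
\ee
As $h$ decreases with $v$, the monotonicity is clear. The function $G$ is convex and nonnegative, with $G(0)=0$. Hence $G(y)/2\ge G(y/2)$ and $\int\E^{-G/2}dy\le2b$. It follows that
\be
h^i|\partial_h^ib|=\int[h(\cosh y-1)]^i\,\E^{-G}dy\le\int G^i\E^{-G}dy\le Cb .
\label{hb}
\ee
Moreover $\partial_v=-(1+\kappa/w)\,h\partial_h$, and all derivatives $(h\partial_h)^i(\kappa/w)$ are bounded. So $|b^{(i)}|\le C\max_{1\le p\le i}h^p|\partial_h^pb|$, which proves \rf{bder} for $\zeta\ge\frac12$.

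Next let $\zeta<\frac12$ and $\kappa\ge1$. Then $h\le\zeta^2$ and $G\ge|y|-1$, so that
\[
[h(\cosh y-1)]^i\le G^{\,i-1/4}h^{1/4}\E^{|y|/4}\le C\zeta^{1/2}G^{\,i-1/4}\E^{G/4}.
\]
The bound \rf{hb} thus improves to $C\zeta^{1/2}b$, which is more than enough.

Finally let $\zeta<\frac12$ and $\kappa=0$. The series for $K_0$ gives $b=2\E^\zeta K_0(\zeta)=E_1(\zeta)\ln(1/\zeta)+E_2(\zeta)$, with entire functions $E_1,E_2$ and $E_1(0)=2$. Hence $b\asymp\ell$, $b'=O(1)$, and $b^{(i)}=O(\zeta\ell)$ for $i\ge2$. This completes the proof of \rf{bder}.

\paragraph{The neighbourhood of the trajectory ---}
In \rf{exact} put
\[
v=v_0+\ell_0\xi,\qquad \Lambda=\ell_0^2/t\ge1/\epsilon .
\]
By \rf{ell} there is an absolute constant $c\le\frac12$ with $c\ell_0\le(1+v_0)/4$. In the window $|\xi|\le c$ we then have $v\ge-\frac14$, $1+v\asymp1+v_0$ and $\ell\ge\ell_0/2$. We choose the absolute constant $\epsilon_0\le1$ so small that $\epsilon\le\epsilon_0$ ensures $\Lambda_1\ge2$ in the window and to the right of it. This is possible because $t/(1+v)\le C\epsilon$ there. Assume $\epsilon\le\epsilon_0$.

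We check the hypotheses of \rf{laplace}. By \rf{convex}, $\partial_\xi^2\phi\ge2\Lambda$. From $w'=-\zeta(\zeta/w)$ and $(\zeta/w)'=-(\zeta/w)(1-\zeta^2/w^2)$ it follows that all derivatives of $w$ are $O(\zeta)=O(\E^{-v}/t)$. Together with \rf{phider}, \rf{ell} and \rf{degrees} this gives
\[
|\partial_\xi^i\phi|\le\frac{C\ell_0^i}t\left[(1+v)^{2-i}+\E^{-v}\right]\le C\Lambda,\qquad i\ge2 .
\]
By \rf{degrees} and \rf{bder} the functions $A/A_0$, $b/b_0$ and $t^pe_p/\epsilon^p$ are bounded in the window, together with all their $\xi$-derivatives. The remainder in \rf{W} is $O(\epsilon^{M+1})$, and it multiplies the positive function $Ab\,\E^{-\phi}$.

We may therefore insert \rf{W} into \rf{exact} and apply \rf{laplace} to the $p$th term, up to order $M-p$. The window contributes
\be
F_0\left[1+\gamma_1+\dots+\gamma_M+O(\epsilon^{M+1})\right],\qquad
F_0=\frac{A_0b_0\,\E^{-\phi_0}}{t\,r!\sqrt{\pi\phi_0''}}\asymp\frac{A_0b_0\,\E^{-\phi_0}}{r!\sqrt t},
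\label{window}
\ee
where, with all derivatives taken at $v_0$,
\be
\gamma_p=\frac1{A_0b_0}\sum_{i=0}^pt^i\,{\cal L}_{p-i}[\phi,\,e_iAb]=O(\epsilon^p).
\label{gamma}
\ee

\paragraph{The wings ---}
It remains to show that the rest of \rf{exact} is negligible. By \rf{convex}, $\phi-\phi_0\ge(v-v_0)^2/t=\Lambda\xi^2$ everywhere.

For $\xi>c$ we have $W\le C$ by \rf{W}. Since $\ell\ge\ell_0$ there, \rf{degrees} and \rf{bder} give $Ab\le CA_0b_0\E^{C\xi}$. Relative to $F_0$ this wing contributes at most
\[
C\sqrt\Lambda\int_c^\infty\E^{C\xi-\Lambda\xi^2}d\xi=O(\E^{-c^2\Lambda/2}).
\]

For $\xi<-c$ the expansion \rf{W} need not hold, and we return to \rf{mix}. Divide the wing at the points
\[
v_i=v_0-c\ell_0-(i-1)\Delta,\quad i=1,2,\ldots,\qquad \Delta=\frac t{2f_0}=\frac1{r+w_0}\le1 .
\]
Let $\zeta_i$ and $X_i$ be the corresponding values of $\zeta$ and $X$. Since $f$ is increasing, $\zeta_iX_i\le1/\Delta$. Hence $\zeta X_i\le\zeta_iX_i+2$ for $\zeta_i\le\zeta\le\zeta_{i+1}=\zeta_i\E^\Delta$. Positivity of the weight in \rf{weight} now implies
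\[
\int_{\zeta_i}^{\zeta_{i+1}}\vartheta\,d\zeta\le\exp\left[2+\zeta_iX_i-\omega(X_i)/t\right].
\]
The function $\zeta^{-r}K_\kappa(\zeta)$ decreases, and $b(v_i)\le b_0$. The $i$th piece of \rf{mix} is therefore at most $Cb_0\E^{-\phi(v_i)}/(r!\sqrt t)$. Relative to $F_0$ the whole wing is bounded by
\[
C\sum_{i\ge0}\E^{-(c\ell_0+i\Delta)^2/t}\le C\,\E^{-c^2\Lambda}\left(1+\frac{f_0}{c\ell_0}\right)\le C\Lambda\,\E^{-c^2\Lambda}.
\]
The last step uses $f_0\le C(1+v_0)$ and \rf{ell}. Both wings are smaller than any power of $\epsilon$, so \rf{window} holds for $F$ itself.

\paragraph{The uniform dissipative propagator ---}
We insert \rf{values} into $F_0$ and restore the factors in \rf{DF}. The leading term is
\be
U^k_{mn}(\tau)=\frac{Q^k_{mn}}{r!}\left(\frac{\E r}{J^2}\right)^r
\sqrt{\frac r{J\,\Xi\,(a^2-\mu^2)(a^2-\nu^2)}}\;
\E^{J[(a^2-1)\tau-\sigma(a)]+k^2\tau/J}\;
B_\kappa\!\left(\frac{2aJ}{\sinh a\tau}\right),
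\label{U}
\ee
with $a$ determined by the trajectory \rf{traj} and
\be
B_\kappa(\zeta)=\sqrt{\frac w{2\pi}}\;b=\sqrt{\frac{2w}\pi}\,\E^w\left(\frac\zeta{\kappa+w}\right)^\kappa K_\kappa(\zeta).
\ee
We have proved the following result.

\medskip\noindent
{\it There are absolute constants $\epsilon_0>0$ and $C_0,C_1,\ldots$ with the following property. For every $j$, all admissible $k$ and $m<n$, and every $\tau>0$ for which the parameter \rf{eps} satisfies $\epsilon\le\epsilon_0$,}
\be
\left|\frac{D^k_{mn}(\tau)}{U^k_{mn}(\tau)}-1-\sum_{p=1}^M\gamma_p\right|\le C_M\,\epsilon^{M+1},\qquad M=0,1,2,\ldots
\label{main}
\ee
{\it The corrections $\gamma_p=O(\epsilon^p)$ are given by \rf{gamma} and do not depend on $k$.}
\medskip

By Bessel's equation each $\gamma_p$ is an elementary function of $\zeta_0,s_0,\kappa,t$ plus an elementary multiple of $K_{\kappa+1}(\zeta_0)/K_\kappa(\zeta_0)$. With $g=Ab$ the first one is
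\be
\gamma_1=\left[te_1+\frac{g''}{2g\phi''}-\frac{g'\phi'''}{2g\phi''^2}-\frac{\phi''''}{8\phi''^2}+\frac{5\phi'''^2}{24\phi''^3}\right]_{v=v_0}.
\label{gamma1}
\ee

According to \rf{eps} the error is $O((\tau/J)^{M+1})$ for all levels without exception. At arbitrarily late times it is $O((\ln J/J)^{M+1})$ whenever $a$ is bounded away from zero. This is the case, for instance, if $m$ or $n$ lies at a macroscopic distance from the equator.

The condition $\epsilon\le\epsilon_0$ can fail only if $\tau>\epsilon_0J$ and, at the same time, $aJ$ is below an absolute constant. Then $|m|$ and $|n|$ are bounded. The function $F$ contains no large parameter in that case, and \rf{lap} gives it exactly as a sum of a bounded number of residues.

\paragraph{Comparison with the earlier propagators ---}
For $w\ge1$, Laplace's method applied to \rf{bint}, with the tails bounded by convexity, gives $B_\kappa=1+O(1/w)$. Let us also apply Stirling's formula to $r!$ and to
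$Q_{mn}=(j+n)!(j-m)!/[(j+m)!(j-n)!]$. With the action $\Phi=(a^2-1)\tau-\sigma(a)+\sigma(1)$ of II, Eq.~\rf{main} becomes
\be
D_{mn}=\sqrt{\frac{1-\nu^2}{1-\mu^2}}\;\frac{\E^{J\Phi}}{R\sqrt{2\pi J\Xi}}
\left[1+O\!\left(\epsilon+\frac1{n-m}+\frac1{j+m}+\frac1{j-n+1}+\frac1{w_0}\right)\right],
\label{vv}
\ee
provided the error term is small.

The coordinates of II are $m/J$ and $n/J$, which exceed ours by $1/2J$. The derivatives of the action are $\partial_\mu\Phi=\ln[(a^2-\mu^2)/(1-\mu^2)]$ and $\partial_\nu\Phi=-\ln[(a^2-\nu^2)/(1-\nu^2)]$. The shift of coordinates therefore turns \rf{vv} into the van Vleck propagator of II,
\be
D_{mn}=\left.\frac{\E^{J\Phi}}{(a^2-\mu^2)\sqrt{2\pi J\Xi}}\right|_{\mu=m/J,\ \nu=n/J}\left[1+O(1/J)\right].
\ee
That formula is thus proved on compact subsets of $-1<\mu<\nu<1$, $\tau>0$, with a constant that now depends on the subset.

The idea of leaving the factorials unexpanded comes from I. The resulting formula is quoted there, without proof, as having an error of order $J^{-2}$ except at late times. As a uniform relative error this is too optimistic. For $m=n=\frac12$ the ratio of that formula to the exact value $\E^{-J^2t}$ is
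\[
\exp\left[t\lambda^2-1-\int\ln(\lambda^2-x^2)\,dx\right]\left[\int\frac{dx}{(\lambda^2-x^2)^2}\right]^{-1/2},
\qquad\int\frac{dx}{\lambda^2-x^2}=t,
\]
with all integrals over $|x|<\frac12$. Since $\lambda^2=1/t+1/12+O(t)$, the ratio is $1+\tau/12J+O(t^2)$. In contrast, $U^k_{mn}(1+\gamma_1)$ has relative error $O(J^{-2})$ at bounded times for all $m<n$ and all $k$.

\paragraph{From pole to pole ---}
The factor $B_\kappa$, absent from I and II, is indispensable at the end of the cascade. Let $n=j-p$ and $m=-j+q$ with $p,q$ fixed, and let $J\to\infty$ at fixed $z=4J\E^{-\tau}$. Put $\alpha=J(a-\nu)$ and $\beta=J(a+\mu)$, so that $\beta-\alpha=q-p-1$. The trajectory equation reads $\alpha\beta=(\alpha+r)(\beta+r)\E^{-2a\tau}$. It gives $\alpha\beta\to z^2/4$ and $\zeta_0\to z$, while $\alpha+\beta$ and $J\Xi R^2$ both tend to $\sqrt{\kappa^2+z^2}$.

Thus both arguments of $B_\kappa$ stay finite, and this factor does not tend to one. Since $\epsilon\to0$, Eq.~\rf{U} and Stirling's formula yield
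\be
D_{-j+q,\,j-p}\to\frac2{p!\,q!}\left(\frac z2\right)^{p+q+1}K_{|p+1-q|}(z).
\label{pole}
\ee
These probabilities are of order one. For $p=q=0$ the limit is $zK_1(z)$. This is Kendall's law for the duration of a simple epidemic \cite{Kendall}, a process with the same rates as the superradiant cascade \cite{Bailey}. The one expression \rf{U} thus joins that law to the van Vleck propagator.

\section{Conclusion}

The Hamiltonian trajectories of the WKB method control the damped spin well beyond the region in which they were derived. They mark the maximum of a positive integral, and strict convexity of the exponent allows an expansion around them to all orders. The poles, the first few photons and the late decay need no separate approximations. It suffices to leave the factorials and one Macdonald function unexpanded.

Because the error is relative, exponentially small elements of the propagator are given as accurately as the large ones. The same property allows the error to be summed over an arbitrary initial state. As shown in the Appendix, the populations are obtained with total error $O((\ln J/J)^{M+1})$ for every initial state and at all times. This gives an arbitrarily high rate where \cite{Malz} gives convergence for the fully inverted state. The entire quantum channel is also approximated to any prescribed inverse power of $J$. A different positive representation, as an average over a diffusion of coherent states, has recently been given for the fully inverted state by Bostan \cite{Bostan}; it addresses separability rather than asymptotics.

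We have not evaluated the constants in \rf{main}, and we make no claim that the series converges. The derivation rests on the product \rf{lap}. It therefore does not extend as it stands to finite temperature, or to the incoherent losses that are also treated in \cite{Malz}.

\section{Appendix. Propagation of arbitrary states}

Let ${\cal E}_\tau$ be the exact evolution map and let $J\ge2$. Define ${\cal E}^{(M)}_\tau$ by keeping the exact elements with $m=n$, replacing $D^k_{mn}$ by $U^k_{mn}(1+\gamma_1+\dots+\gamma_M)$ when $m<n$ and $\epsilon\le\epsilon_0$, and setting the remaining elements to zero. By \rf{main} every element has a relative error of at most $C\min(1,\epsilon)^{M+1}$. Write $\delta=(\ln J/J)^{M+1}$. We show that for every initial state $\rho$ and all $\tau$
\be
\sum_m\left|\langle j,m|({\cal E}_\tau-{\cal E}_\tau^{(M)})\rho\,|j,m\rangle\right|\le C\delta,\qquad
\|({\cal E}_\tau-{\cal E}^{(M)}_\tau)\rho\|_2\le C\delta,\qquad
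\|{\cal E}_\tau-{\cal E}^{(M)}_\tau\|_\diamond\le CJ\delta .
\label{norms}
\ee
The last two are the Hilbert--Schmidt and the diamond norm.

Let $T=(4M+8)\ln J$. For $\tau\le T$ all relative errors are $O(\delta)$, by \rf{eps}. For $\tau>T$ this is still true of the elements that feed the ground-state population. They have $\mu=-1$, hence $a>1$ and $\epsilon\le2\ln(8J)/J$.

The other elements carry little weight after the time $T$. Starting from any level, the time $t$ needed to reach the ground state is a sum of independent exponential variables with rates $g_l\ge2j$. These rates satisfy $\sum_{l>-j}g_l^{-1}=J^{-1}\sum_{i=1}^{2j}i^{-1}$. By the exponential Markov inequality, the probability $P$ of not having arrived obeys
\be
P\le\E^{-jt}\prod_{l=-j+1}^{j}\left(1-\frac j{g_l}\right)^{-1}
\le\E^{-jt}\exp\left(2\sum_{i=1}^{2j}\frac1i\right)\le CJ^2\E^{-\tau/2}.
\ee
For $\tau>T$ this is $O(J^{-2M-2})$. The first bound in \rf{norms} follows, since the populations sum to one.

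Now take a pure state of the spin and an ancilla, and replace its amplitudes in the product basis by their moduli. Let $\rho'$ be the exact evolution of this modified state. Since all $D^k_{mn}$ are nonnegative, each entry of the error matrix of the original state is bounded by the corresponding entry of $\rho'$, multiplied by the largest relative error among the elements that feed it.

For $\tau\le T$ the Hilbert--Schmidt norm of the error is therefore at most $C\delta\|\rho'\|_2\le C\delta$. For $\tau>T$ the same bound holds on the block in which both spin indices belong to the ground state. Outside that block the squared entries of $\rho'$ sum to at most $2P$, because $|\rho'_{ii'}|^2\le\rho'_{ii}\rho'_{i'i'}$. They contribute $O(\sqrt P)=O(\delta)$ to the norm. Convexity extends the bound to mixed states, which proves the second inequality in \rf{norms}.

Finally, the diamond norm of a map that preserves Hermiticity is attained on a pure state with an ancilla of the same dimension as the system, here $2J$ \cite{Watrous}. On the joint space the trace norm is at most $2J$ times the Hilbert--Schmidt norm. This gives the third inequality.

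\end{document}
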